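\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}
\newlist{romanenum}{enumerate}{1}
\setlist[romanenum]{label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem*{defintro}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{H_{\operatorname{cont}}}
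\newcommand{\Hs}{H_{\operatorname{sol}}}
\newcommand{\bH}{\mathbf H}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\LL}[1]{(\mathrm L_{#1})}
\DeclareMathOperator{\Sol}{Solid}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Continuous and Solid Group Cohomology\\ beyond Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brink identified continuous group cohomology with Ext-groups of solid modules for a class of Hausdorff topological groups, and left open whether any hypothesis on the group is needed. We show that one is: for a connected abelian Polish group and coefficients in $\F_p$, the two theories differ in every degree $\geq 2$. We then determine, degree by degree, exactly which second countable zero-dimensional groups satisfy the comparison theorem. The answer is a local form of Brown's criterion for the finiteness property $\FP_n$. It holds in all degrees for locally Roelcke precompact non-archimedean Polish groups, such as the infinite symmetric group, and it fails for $\mathbb C_p$. For a countable group $\Delta$, the comparison theorem holds for $\Delta^{\N}$ up to degree $n+1$ if and only if $\Delta$ is of type $\FP_n$.
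\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
The continuous cohomology of a topological group $G$ is defined by explicit cochains, and a short exact sequence of coefficients need not induce a long exact sequence. The solid abelian groups of Clausen and Scholze \cite{Sch} provide a theory without this defect. If $G$ is Hausdorff, solid abelian groups with an action of $\underline G$ form an abelian category with enough projectives. We call its objects \emph{solid $G$-modules}. There is a natural comparison map
\[
c^i\colon \Hc^i(G,M)\longrightarrow \Hs^i(G,M)\coloneqq\Ext^i_{\Sol(\Z[\underline G])}(\Z,M),
\]
which is always bijective for $i\leq 1$. In this article, we ask when it is bijective in higher degrees.

Ansch\"utz and Le Bras \cite{AL} proved bijectivity for locally profinite groups. Brink \cite[Theorem 2]{Bri} extended this to finite products of groups, each of which is homotopy equivalent to a disjoint union of compact Hausdorff spaces, or homotopy equivalent to a locally contractible space, or locally compact and locally connected. Her proof shows that for these groups the solid abelian group $\Z[\underline G]^{\square}$ is projective. In \cite[Section 3.5.2]{Bri}, she leaves open whether the two theories differ for any Hausdorff group.

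\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}
Our first result answers this question.

\begin{thmintro}[Section \ref{sec:counter}]\label{A}
For every prime $p$, there is a connected abelian Polish group $G$ with
\[
\Hc^i(G,\F_p)=0\quad\text{and}\quad \Hs^i(G,\F_p)\neq 0\qquad\text{for all }i\geq 2.
\]
\end{thmintro}

So some hypothesis is needed, and we look for the exact one. It turns out to be a finiteness property. The \emph{edges} of a simplex $(g_0,\dots,g_i)\in G^{i+1}$ are the elements $g_k^{-1}g_l$. For subsets $A,S\subseteq G$, let $C(A;S)$ be the chain complex freely generated by the simplices with vertices in $A$ and edges in $S$.

\begin{defintro}
Suppose $G$ is second countable and $\Gamma\subseteq G$ is a countable dense subgroup. We say that $G$ satisfies $\LL n$ with respect to $\Gamma$ if every identity neighborhood $U$ contains an identity neighborhood $V$ with the following property: every compact $S\subseteq G$ with $1\in S$ is contained in a compact $T\subseteq G$ such that
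\[
\widetilde H_i\,C(\Gamma\cap V;S)\longrightarrow \widetilde H_i\,C(\Gamma\cap U;T)
\]
is zero for $0\leq i<n$.
\end{defintro}

A \emph{solid continuous $G$-module} is a Hausdorff topological abelian group $M$ with a jointly continuous linear $G$-action such that $\underline M$ is solid. These are the coefficients in \cite[Theorem 2]{Bri}. A group is \emph{non-archimedean} if its open subgroups form a basis of identity neighborhoods.

\begin{thmintro}[Section \ref{sec:criterion}]\label{B}
Suppose $G$ is a second countable zero-dimensional Hausdorff group and $n\geq 1$. The following are equivalent:
\begin{romanenum}
\item $c^i$ is bijective for all $i\leq n+1$ and all solid $G$-modules.
\item $G$ satisfies $\LL n$ with respect to some, equivalently every, countable dense subgroup.
\end{romanenum}
If $G$ is non-archimedean, they are also equivalent to:
\begin{romanenum}[start=3]
\item $c^i$ is bijective for all $i\leq n+1$ and all solid continuous $G$-modules.
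\end{romanenum}
\end{thmintro}

For zero-dimensional groups, solid and condensed group cohomology coincide (Remark \ref{rem:cond}). Theorem \ref{B} therefore also says when continuous cochains compute condensed group cohomology with solid coefficients.

Verifying the criterion gives the following extension of Brink's theorem. A non-archimedean group $G$ is \emph{Roelcke precompact} if $U\backslash G/U$ is finite for every open subgroup $U$. It is \emph{locally Roelcke precompact} if it has an open Roelcke precompact subgroup, see \cite{Ros,Zie}.

\begin{thmintro}[Section \ref{sec:examples}]\label{C}
Suppose a Hausdorff group $G$ has an open subgroup which is a finite product of groups $H$, each of one of the following kinds:
\begin{romanenum}
\item $\Z[\underline H]^{\square}$ is a projective solid abelian group. This includes all groups of \cite[Theorem 2]{Bri}.
\item $H$ is Polish, its identity component $H^0$ is path-connected, and $H/H^0$ is non-archimedean and locally Roelcke precompact.
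\item $H$ is a countable product of countable discrete groups of type $\FP_\infty$.
\item $H$ is a second countable zero-dimensional subgroup of a locally compact group.
\end{romanenum}
Then $\Hc^*(G,M)\cong\Ext^*_{\Sol(\Z[\underline G])}(\Z,M)$ via $c^*$, for all solid $G$-modules $M$.
\end{thmintro}

Case (ii) contains the automorphism groups of all countable $\aleph_0$-categorical structures, for instance the symmetric group $S_\infty$, $\operatorname{Aut}(\mathbb Q,<)$ and the homeomorphism group of the Cantor set. Case (iv) contains $\mathrm{GL}_m(\mathbb Q)$ with the real topology.

The criterion also locates the failures.

\begin{thmintro}[Section \ref{sec:products}]\label{D}\leavevmode
\begin{romanenum}
\item Suppose $G=\prod_{k\in\N}\Delta_k$ with $\Delta_k$ countable and discrete, and $n\geq1$. Then $c^i$ is bijective for all $i\leq n+1$ and all solid continuous $G$-modules if and only if all but finitely many $\Delta_k$ are of type $\FP_n$.
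\item Suppose $G$ is an infinite-dimensional separable $\mathbb Q_p$-Banach space, e.g.\ $\mathbb C_p$. Then $c^2$ is not bijective for some solid continuous $G$-module.
\end{romanenum}
\end{thmintro}

There are countable groups of type $\FP_{n}$ but not $\FP_{n+1}$ for every $n\geq 0$, see e.g.\ \cite{BB}. So the first failure can occur in any degree $\geq 2$. Moreover, every zero-dimensional Polish group which is not locally compact is homeomorphic to $\N^\N$ \cite[Theorem 7.7]{Kec}. The validity of the comparison theorem is thus not determined by the space underlying $G$. It also follows that $\Z[\underline G]^\square$ is projective for none of these groups, so that $S_\infty$ and $\Z^\N$ are out of reach of the projectivity argument.

For a general Hausdorff group, the only exact criterion we obtain is the homological one of Proposition \ref{prop:split}. We also do not decide the comparison for an individual module over a group which fails $\LL n$.

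\subsection*{Outline}
\addcontentsline{toc}{subsection}{Outline}
\subsubsection*{I Solid group cohomology and split resolutions}
The comparison theorem holds for $G$ exactly if a projective resolution of $\Z$ becomes contractible after forgetting the $G$-action. We deduce permanence properties from this. For Theorem \ref{A}, we construct a connected group whose solid group ring is that of the non-separated quotient $\prod_\N\F_p/\bigoplus_\N\F_p$. The extra classes come from a $\lim^1$-term.

\subsubsection*{II Zero-dimensional groups}
Simplices with edges in a fixed compact set span a projective subcomplex of the bar resolution. Starting from $\LL n$, we contract a countable union of such subcomplexes by an infinite series of finite chains. Conversely, first countability forces any contraction to involve only compactly many edges near the identity, and this gives $\LL n$.

\subsubsection*{III Examples}
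For Roelcke precompact groups, we verify $\LL n$ by induction on $n$, treating all open subgroups at once. A Mayer--Vietoris argument moves a cycle into the cosets of smaller and smaller open subgroups, and a diagonal argument collects the edges used in one compact set.

\paragraph*{Notation and conventions}
All spaces and groups are Hausdorff. Zero-dimensional means that the clopen sets form a basis. We use the condensed sets of \cite{Sch}. Solidification and the solid tensor product $\otimes$ are underived unless stated otherwise. As in \cite[Section 3.5.2]{Bri}, cochains are required to be continuous on compact subsets; for metrizable groups this is ordinary continuity. ``Almost all'' means all but finitely many.

\paragraph*{Relation to other work}
The closest results are those of \cite{AL} and \cite{Bri} described above. Solid cohomology of profinite groups is developed further in \cite{Tan} and \cite{CGMW}. Wigner \cite{Wig} compared continuous and measurable cohomology of totally disconnected locally compact groups using Michael's selection theorem, which needs completely metrizable coefficients. Clausen and Scholze observed that Ext-groups of objects like $\prod_\N\bigoplus_\N\Z$ are governed by derived limits which depend on the axioms of set theory, see \cite{BL}. Our results need no additional axioms. Condition $\LL n$ is modelled on Brown's criterion \cite{Bro} and on the compactness properties of Abels and Tiemeyer \cite{AT}; see \cite{CW} for their coarse-geometric form. It differs from these in being local at the identity, and it holds for every discrete group.

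\section{Solid group cohomology and split resolutions}

\subsection{Free solid abelian groups}
For a space $X$, write $\M(X)\coloneqq\Z[\underline X]^\square$.

\begin{recollection}\label{rec:solid}
We use the following facts from \cite[Lectures 5, 6]{Sch}, see also \cite[Sections 2.8, 2.9]{Bri}.
\begin{romanenum}
\item The category $\Sol$ is closed under limits and colimits in condensed abelian groups, its filtered colimits are exact, and solidification is a symmetric monoidal left adjoint. So $\M$ sends finite products to tensor products and disjoint unions to direct sums, and $\M(X)=\colim_K\M(K)$ over the compact $K\subseteq X$.
\item For profinite $K$, we have $\M(K)=\underline{\Hom}(\mathcal C(K,\Z),\Z)$, and this is also the derived solidification of $\Z[\underline K]$. These objects are compact projective generators. For profinite $K,L$, morphisms $b\colon\M(K)\to\M(L)$ correspond to homomorphisms $b^*\colon\mathcal C(L,\Z)\to\mathcal C(K,\Z)$.
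\item $\M$ sends homotopy equivalences to isomorphisms.
\end{romanenum}
\end{recollection}

If $X$ is zero-dimensional and $Y\subseteq X$, then $\M(Y)\to\M(X)$ is injective. Indeed, locally constant functions extend from closed subsets of profinite sets. We regard $\M(Y)$ as a subobject of $\M(X)$.

\begin{lemma}\label{lem:local}
Suppose $X$ is metrizable and zero-dimensional, and $f\colon\M(X)\to\bigoplus_\lambda N_\lambda$ is a morphism in $\Sol$. Every $x\in X$ has a neighborhood $Y$ such that $f(\M(Y))$ lies in a finite subsum.
\end{lemma}
\begin{proof}
The direct sum injects into the product. If the statement fails, there are therefore distinct indices $\lambda_m$ and compact subsets $K_m$ of the $1/m$-ball around $x$ such that the component $f_{\lambda_m}$ is non-zero on $\M(K_m)$. The set $K=\{x\}\cup\bigcup_mK_m$ is compact. This contradicts the compactness of the object $\M(K)$.
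\end{proof}

\subsection{The comparison map}
Suppose $G$ is a group and put $R\coloneqq\M(G)$. Solid $G$-modules are the $R$-modules in $\Sol$. The modules $\M(G\times K)=R\otimes\M(K)$ with $K$ profinite are compact projective generators. We call their direct sums \emph{free}.

The bar resolution of $\Z$ has terms $B_i\coloneqq\M(G^{i+1})\cong R\otimes\M(G^i)$. In $\Sol$, its augmented complex is contracted by $\cone(g_0,\dots,g_i)\coloneqq(1,g_0,\dots,g_i)$. We set
\[
\Hc^i(G,M)\coloneqq H^i\Hom_G(B,M).
\]
For a solid continuous $G$-module, $\Hom_G(B,\underline M)$ is the usual complex of continuous cochains. We fix a free resolution $P\to\Z$ and a chain map $\iota\colon P\to B$ over $\Z$. It induces the comparison map $c^*$. Put $Z_{-1}\coloneqq P_{-1}\coloneqq\Z$ and $Z_i\coloneqq\ker(P_i\to P_{i-1})$ for $i\geq0$.

We use two standard facts of relative homological algebra \cite[Chapter IX]{Mac}. First, a morphism out of an induced module $R\otimes N$ lifts along every morphism of modules which has a section in $\Sol$. Second, and as a consequence, any two resolutions of $\Z$ by induced modules which are contractible in $\Sol$ are homotopy equivalent.

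\begin{proposition}\label{prop:split}
For $n\geq 0$, the following are equivalent:
\begin{romanenum}
\item $c^i$ is bijective for all $i\leq n+1$ and all solid $G$-modules.
\item For $0\leq i\leq n$, the map $P_i\to Z_{i-1}$ has a section in $\Sol$.
\item There is an equivariant chain map $f\colon B_{\leq n}\to P_{\leq n}$ over $\Z$.
\end{romanenum}
\end{proposition}
\begin{proof}
Note that (ii) always holds for $n=0$. If it holds for $n=m$, define a resolution $P^{(m)}$ as follows. Up to degree $m$ it is $P$, and each further term is $R\otimes(\text{the preceding kernel})$. It consists of induced modules and is contractible in $\Sol$, so it is homotopy equivalent to $B$. Hence $c^*$ is induced by a chain map $\alpha\colon P\to P^{(m)}$ which is the identity up to degree $m$. We also have
\[
H^{i+1}\Hom_G(P,M)=\Coker\bigl(\Hom_G(P_i,M)\to\Hom_G(Z_i,M)\bigr),
\]
and likewise for $P^{(m)}$. Taking $m=n$ gives (ii)$\Rightarrow$(i).

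We prove (i)$\Rightarrow$(ii) by induction on $n$. Let $P'=P^{(n-1)}$, with kernels $Z'_i$. Surjectivity of $c^{n+1}$ for $M=Z_n$ gives $u\colon Z_n'\to Z_n$ and $v\colon P_n\to Z_n$ such that $u\alpha+v$ is the identity on $Z_n$. Choose a retraction $\rho\colon P_n'\to Z_n'$ in $\Sol$. Then $u\rho\alpha+v$ retracts $P_n$ onto $Z_n$, so $P_n\to Z_{n-1}$ has a section.

Given (ii), we construct $f$ degree by degree, using that $B_i$ is induced. Given (iii), projectivity yields $\zeta$ with $\id-f\iota=\partial\zeta+\zeta\partial$ in degrees $<n$. Then $f\circ\cone\circ\,\iota+\zeta$ restricts to a section $Z_{i-1}\to P_i$ for $1\leq i\leq n$.
\end{proof}

\begin{definition}
We call $G$ \emph{$n$-split} if these conditions hold, and \emph{split} if they hold for all $n$.
\end{definition}

\begin{rem}\label{rem:cond}
Suppose $G$ is zero-dimensional. Resolve $\Z$ by projective condensed $\Z[\underline G]$-modules which are sums of modules $\Z[\underline{G\times K}]$. As condensed abelian groups, these modules and $\Z$ are acyclic for solidification by Recollection \ref{rec:solid}. So the resolution solidifies to a free resolution, and $\Hs^*(G,M)$ is the condensed group cohomology of $M$.
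\end{rem}

\subsection{Permanence properties}
\begin{lemma}\label{lem:products}
If $\M(G)$ is projective in $\Sol$, then $G$ is split. A finite product of split groups is split.
\end{lemma}
\begin{proof}
The first statement is Brink's argument: tensor products of projectives are projective, so $B$ is a projective resolution. For the second, take free resolutions over $G$ and $G'$ which are contractible in $\Sol$. Their tensor product is such a resolution over $G\times G'$.
\end{proof}

\begin{lemma}\label{lem:open}
Suppose $U\subseteq G$ is an open subgroup.
\begin{romanenum}
\item If $c^i$ is bijective for all solid (respectively solid continuous) $G$-modules, the same holds for $U$.
\item If $U$ is $n$-split, so is $G$.
\end{romanenum}
\end{lemma}
\begin{proof}
As a $U$-space, $G\cong U\times(U\backslash G)$. So $P$ restricts to a free resolution over $U$, and $B$ restricts to a resolution by induced modules which is contractible in $\Sol$. Restriction has the right adjoint $\Coind M\cong\prod_{U\backslash G}M$, which preserves solid continuous modules. The comparison map of $(U,M)$ is thus that of $(G,\Coind M)$. This proves (i).

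For (ii), resolve a solid $G$-module $M$ by $M^p\coloneqq\underline{\Hom}(\Z[(G/U)^{p+1}],M)$, $p\geq 0$. This resolution is contractible in $\Sol$, so the double complexes $\Hom_G(B_q,M^p)$ and $\Hom_G(P_q,M^p)$ compute $\Hc^*(G,M)$ and $\Hs^*(G,M)$. Each $M^p$ is a product of modules coinduced from open subgroups of conjugates of $U$. These subgroups are $n$-split by (i). Hence for each $p$, the map $\iota^*$ is an isomorphism on cohomology in degrees $q\leq n+1$. The same follows for the total complexes in degrees $\leq n+1$.
\end{proof}

\begin{lemma}\label{lem:component}
Suppose $G$ is Polish and $N\subseteq G$ is a closed, path-connected normal subgroup. Then $\M(G)\to\M(G/N)$ is an isomorphism. In particular, $G$ is $n$-split if and only if $G/N$ is.
\end{lemma}
\begin{proof}
A continuous surjective homomorphism of Polish groups is open. Every compact subset of its target is therefore the image of a compact set \cite[IX, \S2, Proposition 18]{Bou}, so it induces an epimorphism of condensed sets. Apply this first to the endpoint map onto $N$ from the contractible Polish group of paths in $N$ starting at $1$. It shows that $\Z\to\M(N)$ is surjective, whence $\M(N)=\Z$. Applied to $G\to G/N$, it shows that $\M(G/N)$ is the coequalizer of the projection and the multiplication $\M(G)\otimes\M(N)\rightrightarrows\M(G)$. As $\M(N)=\Z$, these two maps agree. Finally, being $n$-split depends only on the augmented ring $\M(G)$.
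\end{proof}

\subsection{A connected counterexample}\label{sec:counter}
\begin{proof}[Proof of Theorem \ref{A}]
Let $A=\prod_\N\F_p$, let $E$ be the real Banach space of null sequences, and let $D=\bigoplus_\N\Z$. Then $D$ is discrete in $E$, and its reduction modulo $p$ is dense in $A$. Embed $D$ diagonally and put
\[
G\coloneqq(A\times E)/D.
\]
This is an abelian Polish group. It is connected, since the image of $E$ is dense. All continuous cochains $G^i\to\F_p$ are therefore constant, and $\Hc^i(G,\F_p)=0$ for $i\geq1$.

The map $A\times E\to G$ is a covering with group $D$, so $\underline G$ is the quotient of $\underline{A\times E}$ by $D$. Hence $R$ is the object of $D$-coinvariants of $\M(A\times E)\cong\M(A)$. Write $A_k=\prod_{j\geq k}\F_p$, which is the quotient of $A$ by the first $k$ generators of $D$. We obtain an isomorphism of augmented rings
\[
R\cong\colim_k\M(A_k),
\]
where the colimit is taken along the projections. Consequently, $B$ is the colimit of the complexes
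\[
B^k\coloneqq R\otimes_{\M(A_k)}\M(A_k^{\bullet+1}).
\]
Their terms $R\otimes\M(A_k^i)$ are free, and $\Hom_G(B^k,\F_p)$ is the continuous cochain complex of $A_k$. The mapping telescope of the $B^k$ is a free resolution of $\Z$. The Milnor sequence therefore gives an injection
\[
{\lim_k}^1\,J_k\hookrightarrow\Hs^i(G,\F_p),\qquad J_k\coloneqq\Hc^{i-1}(A_k,\F_p).
\]
The groups $J_k$ are countable. Since $A_k=\F_p\times A_{k+1}$, the K\"unneth formula shows that for $i\geq 2$, the inflation $J_{k+1}\to J_k$ is injective but not surjective. So $\lim_kJ_0/J_k$ is uncountable, and ${\lim}^1 J_k=\Coker(J_0\to\lim_kJ_0/J_k)$ is non-zero.
\end{proof}

\section{Zero-dimensional groups}\label{sec:criterion}
In this section, we prove Theorem \ref{B}. Throughout, $G$ is second countable and zero-dimensional, $\Gamma$ is any countable dense subgroup, and $n\geq 1$. Condition $\LL n$ always refers to $\Gamma$.

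\subsection{Rips complexes}
\begin{notation}
Fix a compatible left-invariant metric $d$ on $G$, and use the maximum metric on its powers. Let $O_\eps$ be the open $\eps$-ball around $1$. It is symmetric, and $O_\eps O_\delta\subseteq O_{\eps+\delta}$. Every open cover of a subspace of $G^i$ is refined by a countable clopen partition.

For a set $A$, let $C(A)$ be the complex with $C_i(A)=\Z[A^{i+1}]$. A \emph{cycle} always means a cycle of the augmented complex. For maps $a,b\colon A\to A'$, the prism operator
\[
\Pi(a,b)(x_0,\dots,x_i)\coloneqq\sum_{k=0}^i(-1)^k(ax_0,\dots,ax_k,bx_k,\dots,bx_i)
\]
satisfies $\partial\Pi(a,b)+\Pi(a,b)\partial=b-a$.

Sets which bound edges are always assumed to contain $1$. For compact $S\subseteq G$, let $X^S_i\subseteq G^{i+1}$ be the closed set of simplices with edges in $S$, and put $Q^S_i\coloneqq\M(X_i^S)$. The $G$-space $X_i^S$ is the product of $G$ with the profinite set $\Sigma^S_i$ of those simplices which start at $1$. So $Q^S\subseteq B$ is a subcomplex of compact free modules, and $B=\colim_SQ^S$. In particular, every equivariant morphism from a compact module to $B_i$ lands in some $Q_i^T$.
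\end{notation}

\begin{lemma}\label{lem:diagonal}\leavevmode
\begin{romanenum}
\item Suppose $K$ and $K_m$, $m\in\N$, are compact subsets of a space, and every neighborhood of $K$ contains almost all $K_m$. Then $K\cup\bigcup_mK_m$ is compact. In $G$, this applies if $K_m\subseteq O_{\eps_m}KO_{\eps_m}$ with $\eps_m\to0$.
\item Suppose $A\subseteq\Gamma$, $\mathcal Z$ is a set of cycles in $C(A)$, and $T$ is compact. If every $z\in\mathcal Z$ bounds in $C(A;O_\eps TO_\eps)$ for every $\eps>0$, then there is one compact $T'$ such that every $z\in \mathcal Z$ bounds in $C(A;T')$.
\end{romanenum}
\end{lemma}
\begin{proof}
Finitely many members of an open cover contain $K$, and hence almost all $K_m$. In $G$, every neighborhood of the compact set $K$ contains some $O_\eps KO_\eps$. This proves (i).

For (ii), enumerate the countable set $\mathcal Z$. Its $m$-th element bounds a chain whose edges form a finite subset $F_m\subseteq O_{1/m}TO_{1/m}$. Take $T'=T\cup\bigcup_mF_m$.
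\end{proof}

\subsection{Necessity of the criterion}
\begin{proposition}\label{prop:nec}
If $G$ is $n$-split, it satisfies $\LL n$.
\end{proposition}
\begin{proof}
Let $U$ be a clopen identity neighborhood. Countably many right translates of $U$ cover $G$. So there is a clopen partition $G=\bigsqcup_{m\geq0}W_m$ with elements $t_m\in G$ such that $W_mt_m\subseteq U$, where $W_0=U$ and $t_0=1$. Define $q\colon G\to U$ by $q(g)=gt_m$ on $W_m$, and put $G_k=W_0\cup\dots\cup W_k$.

Choose $f\colon B_{\leq n}\to P_{\leq n}$ as in Proposition \ref{prop:split} and put $\psi=\iota f$. The $B_i$ are induced and $B$ is contractible in $\Sol$, so there is an equivariant $\eta$ with $\id-\psi=\partial\eta+\eta\partial$ in degrees $<n$. Apply Lemma \ref{lem:local} at the points $(1,\dots,1)$, first to $f$ and the free summands of $P$, then to $\psi$, $\eta$ and the decomposition of $B$ given by the partition. We obtain an identity neighborhood $V\subseteq U$, a compact set $T_0$ and an integer $k$ such that
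\begin{align*}
\psi(\M(V^{i+1}))&\subseteq Q_i^{T_0}\cap\M(G_k^{i+1})&&\text{for }i\leq n,\\
\eta(\M(V^{i+1}))&\subseteq\M(G_k^{i+2})&&\text{for }i<n.
\end{align*}

Given a compact $S$, choose a compact $T_1\supseteq T_0$ with $\eta(Q_i^S)\subseteq Q_{i+1}^{T_1}$ for $i<n$. Put $T=\bigcup_{l,m\leq k}t_l^{-1}T_1t_m$. Suppose $z\in C_i(\Gamma\cap V;S)$ is a cycle with $i<n$. Then $z=\partial w$ for $w\coloneqq\psi(\cone z)+\eta z$. Since $G_k$ is clopen, $w$ lies in $\M(Y)(*)$ for $Y\coloneqq X^{T_1}_{i+1}\cap G_k^{i+2}$.

Given $\eps>0$, choose a locally constant map $r\colon U\to\Gamma\cap U$ which moves points by less than $\eps$ and fixes the finitely many vertices of $z$. Then $rq$ induces a locally constant map from $Y$ to the set of simplices in $\Gamma\cap U$ with edges in $O_\eps TO_\eps$. It pushes $w$ forward to a finite chain in $C(\Gamma\cap U;O_\eps TO_\eps)$ with boundary $z$. We conclude by Lemma \ref{lem:diagonal}(ii).
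\end{proof}

The test modules $Z_n$ in Proposition \ref{prop:split} need not carry a jointly continuous action. To treat continuous modules, we complete the resolution.

\begin{construction}\label{con:hat}
Suppose $G$ is non-archimedean, and write $P_i=\bigoplus_\lambda\M(G\times K_\lambda)$. Put
\[
\widehat P_i\coloneqq\bigoplus_\lambda\lim_{W,K'}\Z[G/W\times K'],
\]
where $W$ runs over the open subgroups of $G$ and $K'$ over the finite quotients of $K_\lambda$. As a basis of neighborhoods of $0$, take the submodules $\bigoplus_\lambda N_\lambda$, where $N_\lambda$ is the kernel of one of the projections of the $\lambda$-th limit. The quotients by these submodules are discrete with open stabilizers, so the $G$-action is jointly continuous. A compact subset has finite image in each of these quotients, and therefore lies in a finite subsum. The condensed group of $\widehat P_i$ is thus the direct sum of the displayed limits. So $\widehat P_i$ is a solid continuous $G$-module, and there is a canonical morphism $\can\colon P_i\to\widehat P_i$.

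Suppose $N$ is a discrete continuous $G$-module. An equivariant morphism $\M(G\times K_\lambda)\to N$ is given by a locally constant map $K_\lambda\to N$, so it factors through some $\Z[G/W\times K']$. Hence every equivariant $P_i\to N$ extends uniquely to a continuous homomorphism $\widehat P_i\to N$, and the image of each summand does not change. The differential of $P$ maps each summand to a finite subsum, whose completion is a limit of such modules $N$. So $\widehat P$ becomes a complex and $\can$ a chain map.
\end{construction}

\begin{proposition}\label{prop:neccont}
Suppose $G$ is non-archimedean and $c^i$ is bijective for all $i\leq n+1$ and all solid continuous $G$-modules. Then $G$ satisfies $\LL n$.
\end{proposition}
\begin{proof}
It suffices to check $\LL n$ for open subgroups $U$, and by Lemma \ref{lem:open}(i) we may assume $U=G$.

Write $[-,-]$ for homotopy classes of equivariant chain maps. We claim that $\iota^*\colon[B,E]\to[P,E]$ is bijective for every complex $E$ of solid continuous modules concentrated in degrees $0,\dots,n+1$. Let $E_m$ be its top non-zero term and $E'=E_{<m}$. For both $B$ and $P$, there is an exact sequence
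\[
H^{m-1}(G,E_m)\to[-,E']\to[-,E]\to H^m(G,E_m)\to[-,E'[1]].
\]
The claim follows from the five lemma, by induction on the number of non-zero terms. We apply it to the complex $\ker\partial\to\widehat P_n\to\dots\to\widehat P_0$ and the map from $P$ induced by $\can$. This gives an equivariant chain map $f\colon B_{\leq n}\to\widehat P_{\leq n}$ and an equivariant $\zeta$ with
\[
\can-f\iota=\partial\zeta+\zeta\partial\quad\text{in degrees }<n.
\]
By Lemma \ref{lem:local}, there is an identity neighborhood $V$ such that $f(\M(V^{i+1}))$ lies in a finite subsum of $\widehat P_i$ for $i\leq n$.

Let $S$ be compact. As $Q^S$ consists of projectives, there are an equivariant chain map $\alpha\colon Q^S\to P$ over $\Z$ and an equivariant $\eta\colon Q^S_i\to B_{i+1}$ with $\id-\iota\alpha=\partial\eta+\eta\partial$. For a cycle $z\in C_i(\Gamma\cap V;S)$ with $i<n$, the two homotopy formulas give
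\[
\can\alpha z=\partial y,\qquad y\coloneqq f(\cone z)-f\eta z+\zeta\alpha z.
\]
By the choice of $V$ and the compactness of $Q_i^S$, the element $y$ lies in the completion of a finite subsum $P'_{i+1}\subseteq P_{i+1}$ which is independent of $z$. Choose a compact $T$ such that $Q^T_{i+1}$ contains $\iota(P'_{i+1})$ and $\eta(Q_i^S)$ for all $i<n$.

Given $z$ and $\eps>0$, choose an open subgroup $W\subseteq O_\eps$ such that the vertices of $z$ lie in distinct left cosets of $W$. Let $\pi\colon B\to C(G/W)$ be the projection. By Construction \ref{con:hat}, $\pi\iota$ extends to a chain map $\widehat\iota\colon\widehat P\to C(G/W)$. Then
\[
\pi z=\partial(\widehat\iota\, y+\pi\eta z),
\]
and the chain in brackets is a finite combination of images of simplices in $X^T_{i+1}$. Apply a section $G/W\to\Gamma$ which passes through the vertices of $z$. It shows that $z$ bounds in $C(\Gamma;WTW)$. We conclude by Lemma \ref{lem:diagonal}(ii).
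\end{proof}

\subsection{Sufficiency of the criterion}
We now suppose that $G$ satisfies $\LL n$, and fix a compact set $S$. We want to replace a simplex of $\Gamma$ which is close to $X^S$ by a nearby chain with edges in a fixed compact set. For our series to converge, we must record to which vertex of the simplex each new vertex is close.

\begin{notation}
Write $[p]=\{0,\dots,p\}$. For $\sigma=(g_0,\dots,g_p)\in G^{p+1}$, put
\[
N(\sigma,\eps)\coloneqq\{(k,\gamma)\in[p]\times\Gamma\mid d(g_k,\gamma)<\eps\}.
\]
The \emph{label} of a chain on $[p]\times\Gamma$ is its image in $C([p])$. The edges of a simplex of $[p]\times\Gamma$ are those of the underlying simplex of $\Gamma$.
\end{notation}

\begin{lemma}\label{lem:fill}
For every $\eps>0$ there is $\delta>0$, and for every compact $S'$ there is then a compact $T$, with the following property. Suppose $\sigma\in X^S_p$ with $1\leq p\leq n$, and $z$ is a $(p-1)$-cycle on $N(\sigma,\delta)$ with edges in $S'$ and label $\partial(0,\dots,p)$. Then $z$ bounds a chain on $N(\sigma,\eps)$ with edges in $T$ and label $(0,\dots,p)$.
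\end{lemma}
\begin{proof}
Let $V$ be given by $\LL n$ for $U=O_{\eps/2}$. By compactness of $S$, there is $\delta\leq\eps/2$ with $sO_{4\delta}s^{-1}\subseteq V$ for all $s\in S$. Choose a finite set $1\in F\subseteq\Gamma$ with $S\subseteq FO_\delta$. Given $S'$, let $T$ be given by $\LL n$ for the compact set $FS'F^{-1}\cup F^{-1}F$.

Write $\sigma=(g_0,\dots,g_p)$ and $s_k=g_0^{-1}g_k$. Choose $t_k\in F\cap s_kO_\delta$ with $t_0=1$. Then choose $\gamma_0\in\Gamma$ so close to $g_0$ that $d(\gamma_0t_k,g_k)<\delta$ for all $k$. If $(k,\gamma)\in N(\sigma,\delta)$, then $\gamma\in\gamma_0t_kO_{2\delta}$, and so
\[
\gamma t_k^{-1}\in\gamma_0s_kO_{4\delta}s_k^{-1}\subseteq\gamma_0V.
\]
Define $q(k,\gamma)\coloneqq(0,\gamma t_k^{-1})$. The cycle $qz$ and the chain $\Pi(q,\id)z$ have edges in $FS'F^{-1}$. Edges are invariant under left translation, so $qz$ bounds a chain $w_0$ with edges in $T$ on $\{0\}\times\gamma_0(\Gamma\cap U)\subseteq N(\sigma,\eps)$. Thus $w\coloneqq w_0+\Pi(q,\id)z$ has boundary $z$.

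It remains to correct the label $\overline w$ of $w$. The map $e(k)\coloneqq(k,\gamma_0t_k)$ is a section of $N(\sigma,\eps)\to[p]$, and its simplices have edges in $F^{-1}F$. The chain $(0,\dots,p)-\overline w$ is a cycle. Adding its image under $e$ to $w$ gives the required chain.
\end{proof}

For $\tau\in\Gamma^{p+1}$, let $a(\tau)$ be the distance from $\tau$ to $X_p^S$. It does not increase on passing to a face.

\begin{lemma}\label{lem:Phi}
There are a compact $T\supseteq S$ and chains $\Phi(\tau)\in C_p([p]\times\Gamma)$, for $\tau\in\Gamma^{p+1}$ and $p\leq n$, such that:
\begin{romanenum}
\item $\partial\Phi(\tau)=\sum_k(-1)^k\epsilon^k_*\Phi(\partial_k\tau)$ for $p\geq1$, where $\epsilon^k\colon[p-1]\to[p]$ is the $k$-th coface map.
\item The label of $\Phi(\tau)$ is $(0,\dots,p)$.
\item For every $\eps>0$ there is $\delta>0$ such that, if $a(\tau)<\delta$, then $\Phi(\tau)$ lies on $N(\tau,\eps)$ and has edges in $T$.
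\end{romanenum}
\end{lemma}
\begin{proof}
If $\tau=(\gamma_0,\dots,\gamma_p)$ has $a(\tau)=0$, put $\Phi(\tau)=((0,\gamma_0),\dots,(p,\gamma_p))$. This is compatible with faces and settles $p=0$. Suppose $\Phi$ has been constructed in degrees $<p$, with the compact set $S'$ in (iii). Denote by $z(\tau)$ the right-hand side of (i). It is a cycle with label $\partial(0,\dots,p)$.

For $m\geq1$, let $\delta'_m$ and $T_m$ be given by Lemma \ref{lem:fill} for $\eps=1/m$ and $S'$. By (iii) in degree $p-1$, there is a decreasing sequence $0<\delta_m\leq\min(1/m,\delta_m'/2)$ such that for $a(\tau)<\delta_m$, the cycle $z(\tau)$ lies on $N(\tau,\delta'_m/2)$ and has edges in $S'$.

Suppose $\delta_{m+1}\leq a(\tau)<\delta_m$. Choose $\sigma\in X_p^S$ with $d(\sigma,\tau)<\delta_m$. Then $z(\tau)$ lies on $N(\sigma,\delta'_m)$, and we let $\Phi(\tau)$ be the chain provided by Lemma \ref{lem:fill}. It lies on $N(\sigma,1/m)\subseteq N(\tau,2/m)$. Its edges therefore lie in the compact set
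\[
T_m'\coloneqq T_m\cap\overline{O_{1/m}SO_{1/m}}\subseteq O_{2/m}SO_{2/m}.
\]
If $a(\tau)\geq\delta_1$, take any chain with boundary $z(\tau)$ and correct its label along the section $k\mapsto(k,1)$. Now (iii) holds for $T=S'\cup\bigcup_mT_m'$, which is compact by Lemma \ref{lem:diagonal}(i).
\end{proof}

Forgetting the labels gives an augmentation-preserving chain map $\varphi\colon C_{\leq n}(\Gamma)\to C_{\leq n}(\Gamma)$. Put $Q^S_{-1}=\Z$.

\begin{proposition}\label{prop:contract}
With $T$ as in Lemma \ref{lem:Phi}, there are morphisms in $\Sol$
\[
h\colon Q_i^S\longrightarrow\bigcup_{F\subseteq\Gamma\text{ finite}}Q_{i+1}^{T\cup F}\qquad(-1\leq i<n)
\]
such that $\partial h+h\partial$ is the inclusion.
\end{proposition}
\begin{proof}
Say that morphisms $b_j\colon Q_i^S\to B_p$ \emph{converge} to $b$ if for every compact $K\subseteq X_i^S$ there is a compact $L\subseteq G^{p+1}$ such that $b$ and all $b_j$ map $\M(K)$ to $\M(L)$, and each $u\in\mathcal C(L,\Z)$ satisfies $b_j^*u=b^*u$ for almost all $j$. Limits are unique, and they are compatible with finite sums and with composition with $\partial$ on either side. If $b_j\to0$, then $\sum_jb_j^*u$ is a finite sum. By Recollection \ref{rec:solid}(ii), the series $\sum_jb_j$ then converges to a morphism which maps $\M(K)$ to the same $\M(L)$.

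\emph{Claim.} Suppose $p\leq n$, and $\tau_j\colon X_i^S\to\Gamma^{p+1}$ are locally constant maps which converge uniformly to a continuous map $\tau\colon X_i^S\to X_p^S$. Then $\varphi\circ\tau_j$ converges to $\M(\tau)$. Moreover, each $L$ can be chosen inside $X_p^{T\cup F}$ for some finite $F\subseteq\Gamma$.

To see this, fix $K$, and view $p$-simplices as maps $[p]\to G$. The set
\[
L_\infty\coloneqq\{\tau(\sigma)\circ\theta\mid\sigma\in K,\ \theta\colon[p]\to[p]\text{ any map}\}\subseteq X_p^S
\]
is compact. Let $L_j$ be the finite set of simplices of $\Gamma$ underlying a simplex of $\Phi(\tau_j\sigma)$ for some $\sigma\in K$. By Lemma \ref{lem:Phi}(iii), there are $\eps_j\to 0$ such that for large $j$, a simplex of $\Phi(\tau_j\sigma)$ with label $\theta$ is $\eps_j$-close to $\tau(\sigma)\circ\theta$ and has edges in $T$. So $L=L_\infty\cup\bigcup_jL_j$ is compact by Lemma \ref{lem:diagonal}(i), and it lies in some $X_p^{T\cup F}$. A function $u\in\mathcal C(L,\Z)$ is uniformly locally constant. For large $j$, its value on such a simplex is therefore $u(\tau(\sigma)\circ\theta)$. By Lemma \ref{lem:Phi}(ii), its value on the chain $\varphi(\tau_j\sigma)$ is then $u(\tau\sigma)$ for all $\sigma\in K$. This proves the claim.

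For $j\geq 1$, choose a locally constant map $r_j\colon G\to\Gamma$ which moves points by less than $1/j$. Let $r_0$ be constant with value $1$. Put
\[
D_j\coloneqq\Pi(r_j,r_{j+1})-\Pi(r_j,r_j),
\]
with $D_j=0$ in degree $-1$. Then $\partial D_j+D_j\partial=r_{j+1}-r_j$. The $k$-th terms of the two prisms both converge uniformly to the $k$-th degeneracy map $X_i^S\to X^S_{i+1}$. So $\varphi D_j\to0$ by the claim, and we can define
\[
h\coloneqq\varphi\circ\cone\circ\, r_0+\sum_{j\geq0}\varphi D_j.
\]
It has the stated target. If the series is cut off before its $J$-th term, then $\partial h+h\partial$ becomes $\varphi r_J$. By the claim, this converges to the inclusion.
\end{proof}

\begin{cor}\label{cor:suff}
If $G$ satisfies $\LL n$, it is $n$-split.
\end{cor}
\begin{proof}
Choose compact sets $S_0\subseteq S_1\subseteq\cdots$ whose union contains $\Gamma$, such that $S_{m+1}$ contains the set $T$ attached to $S_m$ by Lemma \ref{lem:Phi}. Put $Q=\bigcup_mQ^{S_m}$. Proposition \ref{prop:contract} gives morphisms $h^m\colon Q_i^{S_m}\to Q_{i+1}$ for $i<n$.

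A non-empty closed subset of a metrizable profinite set is a retract of it. This applies to $\Sigma_i^{S_m}\subseteq\Sigma_i^{S_{m+1}}$, so $Q_i^{S_m}$ is a direct summand of the module $Q_i^{S_{m+1}}$. Hence $Q_i$ is a countable direct sum of projective modules whose partial sums are the $Q_i^{S_m}$. In particular, there is a chain map $Q\to P$ over $\Z$. By Proposition \ref{prop:split}, it now suffices to construct an equivariant chain map $f\colon B_{\leq n}\to Q_{\leq n}$ over $\Z$.

Let $f_0=\id_R$, and suppose $f_{i-1}$ is constructed, where $i\leq n$. By Lemma \ref{lem:local}, there is a clopen partition of $\{1\}\times G^i$ such that for each part $Y$, the morphism $f_{i-1}\partial$ maps $\M(Y)$ into some $Q^{S_m}_{i-1}$. Define $f_i=h^mf_{i-1}\partial$ on $\M(Y)$. Then $\partial f_i=f_{i-1}\partial$ there, because $\partial f_{i-1}\partial=0$. Extend $f_i$ equivariantly to $B_i=R\otimes\M(\{1\}\times G^i)$.
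\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{prop:nec} and Corollary \ref{cor:suff} give (i)$\Leftrightarrow$(ii) for every choice of $\Gamma$. Clearly (i)$\Rightarrow$(iii). For non-archimedean $G$, Proposition \ref{prop:neccont} gives (iii)$\Rightarrow$(ii).
\end{proof}

Together with Lemma \ref{lem:component}, this yields:
\begin{cor}
Suppose $H$ is a Polish group such that $H^0$ is path-connected and $H/H^0$ is zero-dimensional. Then $H$ is $n$-split if and only if $H/H^0$ satisfies $\LL n$.
\end{cor}

\section{Examples}\label{sec:examples}

\subsection{Roelcke precompact groups}
Suppose $G$ is second countable, non-archimedean and Roelcke precompact, and $\Gamma$ is a countable dense subgroup. By an \emph{open subgroup} of $\Gamma$ we mean $\Gamma\cap U$ for an open subgroup $U\subseteq G$.

For open subgroups $U'\subseteq U$ of $G$, the group $U$ has finitely many orbits on $(U/U')^k$. This follows by induction on $k$, since every open subgroup has finitely many orbits on $G/U'$. By density, the same holds for open subgroups $\Lambda'\subseteq\Lambda$ of $\Gamma$.

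For non-empty $A\subseteq\Gamma$, let $\bH_i(A)$ be the ind-abelian group $(\widetilde H_iC(A;S))_S$, indexed by the compact sets $S$. It vanishes if and only if for every $S$ there is a $T$ such that all $i$-cycles of $C(A;S)$ bound in $C(A;T)$.

\begin{thm}\label{thm:roelcke}
For every open subgroup $\Lambda\subseteq\Gamma$ and every $m\geq0$, we have $\bH_m(\Lambda)=0$. In particular, $G$ satisfies $\LL n$ for all $n$.
\end{thm}

We argue by induction. In the next two lemmas, we fix $m\geq0$ and assume that $\bH_i(\Lambda)=0$ for all $i<m$ and all open subgroups $\Lambda\subseteq\Gamma$.

\begin{lemma}\label{lem:MV}
Suppose $A=A_1\cup\dots\cup A_k$, where each $A_l$ is a left coset of an open subgroup of $\Gamma$. Then $\bigoplus_l\bH_i(A_l)\to\bH_i(A)$ is an epimorphism for $i\leq m$. In particular, $\bH_i(A)=0$ for $i<m$.
\end{lemma}
\begin{proof}
For non-empty $Y\subseteq\Gamma$ and finite $1\in F\subseteq\Gamma$, the map $\bH_i(Y)\to\bH_i(YF)$ is an isomorphism. Indeed, choose a retraction $\rho\colon YF\to Y$ with $\rho(x)\in xF^{-1}$. Both $\rho$ and $\Pi(\rho,\id)$ take chains with edges in $S$ to chains with edges in $FSF^{-1}$. Each $A_l$ is also a right coset of an open subgroup $\Lambda_l$, so there is a finite $F$ with $A_l\subseteq\Lambda_lF$ and $\Lambda_l\subseteq A_lF$ for all $l$. We may therefore assume $A_l=\Lambda_l$.

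We use induction on $k$, the case $k=1$ being trivial. Put $A'=\Lambda_1\cup\dots\cup\Lambda_{k-1}$ and $A''=\Lambda_k$. Consider the following exact sequences, as a directed system in $(S,F)$:
\[
0\to C(A'F\cap A''F;S)\to C(A'F;S)\oplus C(A''F;S)\to C(A'F;S)+C(A''F;S)\to0.
\]
The set $A'F\cap A''F$ is a finite union of right cosets of the groups $\Lambda_l\cap\Lambda_k$, $l<k$. So it lies in $(A'\cap A'')F'$ for a finite $F'$. The left terms are thus mutually cofinal with the complexes $C((A'\cap A'')F;S)$.

Since $FS$ is compact, $\Gamma\cap FS\subseteq(\bigcap_l\Lambda_l)F'$ for a finite $F'$. Looking at its first vertex, we see that a simplex of $C(AF;S)$ lies in $A'F'$ or in $A''F'$. The right terms are thus mutually cofinal with the complexes $C(AF;S)$.

We obtain an exact sequence of ind-groups
\[
\bH_i(A')\oplus\bH_i(A'')\to\bH_i(A)\to\bH_{i-1}(A'\cap A'').
\]
The set $A'\cap A''$ is a union of $k-1$ open subgroups. By induction, the last term vanishes for $i\leq m$, and the lemma follows.
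\end{proof}

\begin{lemma}\label{lem:shrink}
Suppose $\Lambda'\subseteq\Lambda$ are open subgroups of $\Gamma$ and $S$ is compact. There is a compact $T\supseteq S$ such that every $m$-cycle of $C(\Lambda;S)$ is homologous in $C(\Lambda;T)$ to a finite sum of cycles of $C(\Lambda;T)$, each of which lies in a single left coset of $\Lambda'$.
\end{lemma}
\begin{proof}
Call a chain \emph{small} if each of its simplices lies in a left coset of $\Lambda'$. For a simplex $\tau$ of $\Lambda/\Lambda'$, let $|\tau|\subseteq\Lambda$ be the union of its vertices. In degrees $\leq m+1$, there are only finitely many $\tau$ up to left translation by $\Lambda$. So Lemma \ref{lem:MV} applies to these sets $|\tau|$ uniformly. That is, for every compact $S_1$ there is a compact $S_2$ such that a cycle in $C_i(|\tau|;S_1)$ bounds a chain on $|\tau|$ which
\begin{itemize}
\item has edges in $S_2$, if $i<m$;
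\item is the sum of a chain with edges in $S_2$ and a small chain, if $i=m$.
\end{itemize}
Here we used that a cycle lying in a single coset bounds in that coset.

Let $\pi\colon C(\Lambda)\to C(\Lambda/\Lambda')$ be the projection. We construct a chain map $\theta\colon C_{\leq m+1}(\Lambda/\Lambda')\to C(\Lambda)$. In degree $0$, choose coset representatives. In higher degrees, let $\theta(\tau)$ be a filling as above of $\theta(\partial\tau)$ in $|\tau|$. Next, we construct $\eta\colon C_i(\Lambda;S)\to C_{i+1}(\Lambda)$ for $i\leq m$ by letting $\eta(\sigma)$ be such a filling of the cycle $\sigma-\theta\pi\sigma-\eta\partial\sigma$ in $|\pi\sigma|$. Only finitely many degrees are involved. So there is one compact $T\supseteq S$ such that all values of $\theta$ and $\eta$ in degree $m+1$ are sums of a chain with edges in $T$ and a small chain.

Suppose $z$ is an $m$-cycle of $C(\Lambda;S)$. Write $\pi z=\partial y$ in the acyclic complex $C(\Lambda/\Lambda')$. Then
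\[
z=\partial(\eta z+\theta y)=\partial w+\sum_{x\in\Lambda/\Lambda'}\partial w_x,
\]
where $w$ has edges in $T$ and $w_x$ lies in the coset $x$. The cycles $\partial w_x$ have no simplices in common, and their sum $z-\partial w$ has edges in $T$. So each of them has edges in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roelcke}]
Write $\Lambda=\Gamma\cap U_0$, and choose open subgroups $U_0\supseteq U_1\supseteq\cdots$ which form a basis at $1$. Let $S$ be compact and put $T_{-1}=S$. Recursively, let $T_j$ be given by Lemma \ref{lem:shrink} for $\Gamma\cap U_{j+1}\subseteq\Gamma\cap U_j$ and $T_{j-1}\cap U_j$. We may replace $T_j$ by $T_j\cap U_j$. Then $T=\bigcup_{j\geq0}T_j$ is compact by Lemma \ref{lem:diagonal}(i).

Let $z$ be an $m$-cycle of $C(\Lambda;S)$. Apply Lemma \ref{lem:shrink} $j$ times, translating each coset to the subgroup itself. We find that $z$ is homologous in $C(\Lambda;T)$ to a sum of cycles lying in left cosets of $\Gamma\cap U_j$. These bound chains with edges in $U_j$. So $z$ bounds in $C(\Lambda;T\cup U_j)$ for every $j$. Lemma \ref{lem:diagonal}(ii) gives $\bH_m(\Lambda)=0$, which completes the induction. Condition $\LL n$ follows by taking for $V$ any open subgroup contained in $U$.
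\end{proof}

\subsection{Subgroups of locally compact groups}
\begin{proposition}\label{prop:precompact}
A second countable zero-dimensional subgroup $G$ of a locally compact group satisfies $\LL n$ for all $n$.
\end{proposition}
\begin{proof}
Every sufficiently small identity neighborhood $V$ is totally bounded for $d$. For $j\geq1$, choose a map $r_j\colon\Gamma\cap V\to\Gamma\cap V$ with finite image which moves points by less than $1/j$. Let $r_0$ be constant with value $1$.

Let $S$ be compact. The edges of all the chains $\Pi(r_j,r_{j+1})\sigma$, for $\sigma$ in $C(\Gamma\cap V;S)$, form a finite set $F_j$. For $j\geq1$, it lies in $O_{1/j}SO_{1/j}$. So $T=S\cup\bigcup_jF_j$ is compact. For every $J\geq1$, a cycle $z$ of $C(\Gamma\cap V;S)$ is the boundary of
\[
\cone r_0z+\sum_{j<J}\Pi(r_j,r_{j+1})z+\Pi(r_J,\id)z,
\]
which has edges in $O_{1/J}TO_{1/J}$. Now apply Lemma \ref{lem:diagonal}(ii).
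\end{proof}

\subsection{Products of discrete groups and Banach spaces}\label{sec:products}
We use Brown's criterion \cite[Theorem 2.2]{Bro} in the following form. A discrete group $\Delta$ is of type $\FP_n$ if and only if every finite $S\subseteq\Delta$ lies in a finite $T$ such that $\widetilde H_iC(\Delta;S)\to\widetilde H_iC(\Delta;T)$ is zero for $i<n$.

\begin{proposition}\label{prop:product}
A product $G=\prod_{k\in\N}\Delta_k$ of countable discrete groups satisfies $\LL n$ if and only if almost all $\Delta_k$ are of type $\FP_n$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the subgroup of finitely supported elements. Suppose $\LL n$ holds, and take $V$ for $U=G$. It contains $\Delta_k$ for almost all $k$. For such $k$ and finite $S\subseteq\Delta_k$, the cycles of $C(\Delta_k;S)$ of degree $<n$ bound in $C(\Gamma;T)$ for some compact $T$. The projection of $T$ to $\Delta_k$ is finite, so $\Delta_k$ satisfies Brown's criterion.

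Conversely, given $U$, choose $V=\prod_{k\geq k_0}\Delta_k\subseteq U$ such that all its factors are of type $\FP_n$. A compact subset of $V$ lies in $\prod_{k\geq k_0}S_k$ with $S_k$ finite. Apply Brown's criterion $n$ times to build a chain homotopy in degrees $<n$. We obtain finite sets $T_k$ such that the inclusion $C(\Delta_k;S_k)\to C(\Delta_k;T_k)$ is homotopic to a chain map $u_k$ which sends all vertices to $1$ and vanishes in degrees $1,\dots,n-1$. A finite tensor product of the $u_k$ has the same two properties. By the Eilenberg--Zilber theorem, the inclusion
\[
C\Bigl(\prod_{k=k_0}^l\Delta_k;\prod_{k=k_0}^lS_k\Bigr)\longrightarrow C\Bigl(\prod_{k=k_0}^l\Delta_k;\prod_{k=k_0}^lT_k\Bigr)
\]
is therefore zero on $\widetilde H_i$ for $i<n$. Every cycle in $\Gamma\cap V$ lies in one of these finite products. So $T=\prod_{k\geq k_0}T_k$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
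By Lemmas \ref{lem:products} and \ref{lem:open}, it suffices to show that each factor $H$ is split. Case (i) is Lemma \ref{lem:products}; that it contains Brink's groups is shown in \cite[Section 3.5.2]{Bri}. In case (ii), Lemmas \ref{lem:component} and \ref{lem:open} reduce us to a Roelcke precompact non-archimedean Polish group. Cases (ii), (iii) and (iv) then follow from Theorem \ref{B}, together with Theorem \ref{thm:roelcke}, Proposition \ref{prop:product} and Proposition \ref{prop:precompact}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Part (i) follows from Theorem \ref{B} and Proposition \ref{prop:product}. For (ii), by Theorem \ref{B} it suffices to show that $\LL1$ fails. If it held, then taking $U=G$ and $S=\{0\}$ would give a ball $V$ around $0$ such that $\Gamma\cap V$ lies in the subgroup generated by a compact set $T$. The quotient $G/pV$ is a discrete abelian torsion group, so the image of $T$ generates a finite subgroup of it. But $\Gamma\cap V$ surjects onto $V/pV$, which is infinite because $G$ is infinite-dimensional.
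\end{proof}

\end{document}
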